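# A short proof of the Beauville–Voisin theorem

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $X$ be a complex projective K3 surface. Its Chow ring has three graded pieces: $\mathbf Z$, the lattice $\operatorname{Pic}(X)$, and the group $CH_0(X)$ of $0$-cycles modulo rational equivalence. Mumford showed that the last one is infinite-dimensional [M]. Beauville and Voisin [B-V] discovered that the most natural $0$-cycles on $X$ nevertheless lie in a single cyclic subgroup:

**Theorem.** *There is a class $c_X\in CH_0(X)$ of degree $1$ such that:*

a) *$[x]=c_X$ whenever $x$ lies on a rational curve of $X$, singular or not;*

b) *$D\cdot D'\in\mathbf Z\,c_X$ for all divisors $D,D'$ on $X$;*

c) *$c_2(X)=24\,c_X$ in $CH_0(X)$.*

The difficulty lies in c). In [B-V] it is deduced from a decomposition of the small diagonal of $X^3$. This requires a reduction to Picard number one, computations on the third symmetric product of an elliptic curve, a study of the singular fibres of a triple fibre product, and a cohomological argument. Lin [L] gave another proof, conditional on a hypothesis about the singularities of the elliptic curves on $X$.

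The work closest to this note is that of Bazhov [Ba]. For $X\subset\mathbf P^g$ of Picard number one, he relates the diagonal $\Delta\subset X\times X$ to a surface $\Sigma$ of pairs $(x,y)$ such that $(2g-3)x+y$ is a linear section of $X$. He observes (*loc. cit.*, Remark 1.6) that c) follows by intersecting this relation with $\Delta$, because the points of $\Sigma\cap\Delta$ have class $c_X$. The hard part is to find a $\Sigma$ that dominates $X$, so that $\Delta$ occurs with a nonzero coefficient. For this he uses the Lehn–Sorger description of the cohomology ring of the Hilbert scheme $X^{[2g-2]}$ and a count of permutations.

We keep Bazhov's last step, and replace everything before it by the divisor of one function,
$$\wp(u)-\wp(v),$$
where $u,v$ run over the same member of a family of elliptic curves covering $X$. This function vanishes along $v=u$, which gives $\Delta$ with a visibly positive coefficient, and along $v=-u$, which gives a surface of pairs $(x,y)$ with $[x]+[y]=2c_X$. The argument applies directly to every $X$ and needs no information on the degenerate members of the family. Besides basic intersection theory, it uses only the theorems of Bogomolov–Mumford and Rojtman, which are also used in [B-V].

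Section 1 recalls these theorems and the short proof of a) and b). We prove c) in section 2. Section 3 is not needed for the Theorem: it shows that the same divisor also gives the decomposition of the small diagonal, by a sign argument.

## 1. Rational curves and products of divisors

(1.1) By a *rational curve* we mean an irreducible curve with normalization $\mathbf P^1$. We use three known facts. The first two are due to Bogomolov and Mumford [M-M].

**(F1)** *Every ample divisor on $X$ is linearly equivalent to a sum of rational curves* (see [L-L], Theorem 1.1).

**(F2)** *There exist a smooth projective surface $E$, a surjective morphism $\pi:E\to X$, and a morphism $p:E\to B$ onto a smooth projective curve whose general fibre is a smooth connected curve of genus $1$* (see [H-T], Theorem 4.1; compactify and desingularize the family constructed there).

**(F3)** *The group $CH_0(X)$ has no torsion* (Rojtman [R]; the Albanese variety of $X$ is zero).

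(1.2) *Proof of* a) *and* b): The argument is that of [B] and [B-V]. Using (F1), fix once and for all an ample divisor $H$ which is a sum of rational curves. Two points of one rational curve are rationally equivalent, and $H$ is connected. So all points of $H$ have the same class, which we call $c_X$. Every rational curve meets $H$, and a) follows.

Any divisor is a difference of ample ones, so by (F1) it suffices to prove b) when $D'$ is a rational curve. Then $D\cdot D'$ is represented by a $0$-cycle supported on $D'$, and a) applies. ∎

## 2. The second Chern class

We write $\Delta$ both for the diagonal embedding $X\to X\times X$ and for its image. Part c) will follow from the next statement.

**Proposition 2.1.** *For some integer $d>0$, the cycle $d\Delta$ is rationally equivalent on $X\times X$ to an integral linear combination of irreducible surfaces $Z$, each of which satisfies one of the following conditions:*

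(i) *$Z$ is a product $C\times C'$ of two curves;*

(ii) *$Z$ is contained in $X\times H$ or in $H\times X$;*

(iii) *$[x]+[y]=2c_X$ for every $(x,y)\in Z$.*

(2.2) *Proof of* c): We claim that $\Delta^*[Z]\in\mathbf Z\,c_X$ for each of these surfaces. In case (i) we have $\Delta^*[Z]=C\cdot C'$, and b) applies.

In the other cases, recall that $\Delta^*[Z]$ is represented by a $0$-cycle supported on $\Delta^{-1}(Z)$, whatever the dimension of this set ([F], 6.1–6.2). A point $x\in\Delta^{-1}(Z)$ lies on $H$ in case (ii), and satisfies $2[x]=2c_X$ in case (iii). In both cases $[x]=c_X$, by a) and (F3). This proves the claim.

The normal bundle of $\Delta$ is $T_X$, so $\Delta^*[\Delta]=c_2(X)$ ([F], Corollary 6.3). The Proposition therefore gives $d\,c_2(X)\in\mathbf Z\,c_X$. Since $c_2(X)$ has degree $24$, we obtain $d\,(c_2(X)-24\,c_X)=0$, and we conclude by (F3). ∎

(2.3) To prove the Proposition, take $\pi:E\to X$ and $p:E\to B$ as in (F2). We may arrange that:

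- $p$ has a section $b\mapsto 0_b$, whose image $O$ satisfies $\pi(O)\subset H$;
- the involution $u\mapsto -u$ of the general fibre $E_b$, with origin $0_b$, extends to an automorphism $\sigma$ of $E$.

Indeed, a general fibre is not contracted by $\pi$, so it meets $\pi^{-1}(H)$. Hence some irreducible curve in $\pi^{-1}(H)$ dominates $B$. Base change to its normalization, followed by desingularization, gives the first property. For the second, replace $E$ by the minimal desingularization of the closure in $E\times E$ of the graph of $u\mapsto-u$. The exchange of the two factors lifts to the required automorphism.

Let $d=\deg\pi$. Choose a nonempty open subset $B^\circ\subset B$ over which $E^\circ=p^{-1}(B^\circ)$ is a smooth family of Weierstrass cubics with origin $O$. Let $\wp$ be the first Weierstrass coordinate, viewed as a rational function on $E$.

**Lemma 2.4.** *For every $u\in E$ we have $[\pi(u)]+[\pi(\sigma u)]=2c_X$.*

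*Proof*: If $u\in E_b$ with $b\in B^\circ$, the divisor $[u]+[\sigma u]$ is linearly equivalent to $2[0_b]$ on $E_b$, and $\pi(0_b)\in H$. So the homomorphism
$$CH_0(E)\longrightarrow CH_0(X),\qquad z\longmapsto \pi_*z+\pi_*\sigma_*z-2\deg(z)\,c_X$$
vanishes on the points of $E^\circ$. These points generate $CH_0(E)$: any point of $E$ lies on a smooth curve meeting $E^\circ$, and on that curve it is linearly equivalent to a divisor supported in $E^\circ$. ∎

Let $\Delta_E$ and $\Gamma_\sigma$ be the graphs of the identity and of $\sigma$ in $E\times E$. Put
$$S=\{(u,0_{p(u)})\mid u\in E\},\qquad S'=\{(0_{p(u)},u)\mid u\in E\}.$$

**Lemma 2.5.** *There are integers $n_i$ and irreducible curves $C_i,C_i'\subset E$ such that*
$$\Delta_E+\Gamma_\sigma=2S+2S'+\sum_i n_i\,C_i\times C_i'\qquad\text{in } CH_2(E\times E).$$

*Proof*: Let $T$ be the closure in $E\times E$ of the smooth irreducible threefold $T^\circ=E^\circ\times_{B^\circ}E^\circ$. Consider the rational function $\wp(u)-\wp(v)$ on $T$. On each fibre $E_b\times E_b$ of $T^\circ$, it has simple zeros along $v=u$ and $v=-u$, double poles along $v=0_b$ and $u=0_b$, and no other zero or pole. So its divisor coincides on $T^\circ$ with $\Delta_E+\Gamma_\sigma-2S-2S'$.

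Any other component of the divisor is an irreducible surface contained in $E_b\times E_b$ for some $b\notin B^\circ$. It is therefore the product of two components of $E_b$. ∎

(2.6) *Proof of the Proposition*: Push the relation of Lemma 2.5 forward by $\pi\times\pi$. The diagonal $\Delta_E$ gives $d\Delta$. Each of the other surfaces gives either zero or a multiple of its image. This image is of type (i) for $C_i\times C_i'$, of type (ii) for $S$ and $S'$, and of type (iii) for $\Gamma_\sigma$ by Lemma 2.4. ∎

The proof of the Theorem is now complete.

*Remark 2.7.* The image of $\Gamma_\sigma$ meets $\Delta$ at the points $\pi(u)$ such that $\pi(u)=\pi(\sigma u)$. These include the images of the $2$-torsion points of the fibres; that torsion points give the class $c_X$ is a known observation (see [V3], §2). There may be other intersection points, coming from singularities of the curves $\pi(E_b)$ or from degenerate fibres. Lemma 2.4 gives the class of all of them at once, so we never have to locate them or compute their multiplicities.

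## 3. The small diagonal

In this section Chow groups have rational coefficients. Fix a point $c\in H$. Let $(x,x,x)$, $(x,x,c)$, … denote the classes of the surfaces described by these points in $X^3$ as $x$ varies. We recover Proposition 2.2 of [B-V]:

**Proposition 3.1.** *The class*
$$\mathfrak x=(x,x,x)-(c,x,x)-(x,c,x)-(x,x,c)+(x,c,c)+(c,x,c)+(c,c,x)$$
*vanishes in $CH_2(X^3)_{\mathbf Q}$.*

Sign arguments of the kind used below appear for hyperelliptic curves in [B-V], §3, and for double covers in [V2]. The idea of using self-correspondences of a K3 surface like the isogenies of an abelian variety is found in [V1].

(3.2) For a smooth projective surface $Y$, we view an element of $CH_2(Y\times X)$ as a correspondence from $Y$ to $X$. We write $\otimes$ for the exterior product of correspondences, and $\Gamma_f$ for the graph of a morphism $f$. Let $(D_i)$ be a basis of $\operatorname{Pic}(X)_{\mathbf Q}$, and $(D_i^\vee)$ the dual basis for the intersection form. Put
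$$e=\Delta-X\times c,\qquad a=c\times X+\sum_i D_i\times D_i^\vee,\qquad t=e-a.$$
Thus $t$ is the usual projector onto the transcendental part of the motive of $X$ [K-M-P]. We need only the following immediate facts: $e_*$ kills $c$, and $t_*$ kills $c$, $[X]$ and all divisors.

**Lemma 3.3.** *We have $t\circ\Gamma_{\pi\sigma}=-\,t\circ\Gamma_\pi$ in $CH_2(E\times X)_{\mathbf Q}$.*

*Proof*: Push the relation of Lemma 2.5 forward by $1\times\pi$. The left side becomes $\Gamma_\pi+\Gamma_{\pi\sigma}$. Since $t\circ(\alpha\times\beta)=\alpha\times t_*\beta$, it suffices to show that the right side becomes a combination of products $\alpha\times\beta$, with $\beta$ equal to $c$, to $[X]$, or to a divisor.

This is clear for the terms $C_i\times C_i'$. The image of $S$ comes from a divisor on $E\times\mathbf P^1$, where $\mathbf P^1$ is the normalization of a component of $H$ containing $\pi(O)$; and $\operatorname{Pic}(E\times\mathbf P^1)=\operatorname{Pic}(E)\oplus\operatorname{Pic}(\mathbf P^1)$. The image of $S'$ comes from a divisor on $O\times X$; and $\operatorname{Pic}(O\times X)=\operatorname{Pic}(O)\oplus\operatorname{Pic}(X)$ because $H^1(X,\mathcal O_X)=0$. ∎

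(3.4) *Proof of the Proposition*: Let $\delta$ and $\delta_E$ be the small diagonals of $X^3$ and $E^3$. Both $\pi^3$ and $(\pi\sigma)^3$ push $\delta_E$ forward to $d\,\delta$. Applying Lemma 3.3 on each of the three factors, we get
$$d\,(t^{\otimes3})_*\delta=\big((t\circ\Gamma_{\pi\sigma})^{\otimes3}\big)_*\delta_E=-\big((t\circ\Gamma_{\pi})^{\otimes3}\big)_*\delta_E=-\,d\,(t^{\otimes3})_*\delta .$$
Hence $(t^{\otimes3})_*\delta=0$.

On the other hand $\mathfrak x=(e^{\otimes3})_*\delta$, since $X\times c$ is the graph of the constant map with value $c$. We have
$$e^{\otimes3}-t^{\otimes3}=a\otimes e\otimes e+t\otimes a\otimes e+t\otimes t\otimes a,$$
and $\delta$ is symmetric. So it remains to check that for $r,s\in\{e,t\}$ the class
$$(a\otimes r\otimes s)_*\delta=X\times(r\otimes s)_*\Delta_*c+\sum_iD_i^\vee\times(r\otimes s)_*\Delta_*D_i$$
is zero.

We have $\Delta_*c=c\times c$, and $\Delta_*D=D\times c+c\times D$ for every divisor $D$. Indeed, for a rational curve the second formula comes from the class of the diagonal in $\mathbf P^1\times\mathbf P^1$, and rational curves span $\operatorname{Pic}(X)$. As $r_*c=s_*c=0$, every term vanishes. ∎
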